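\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Dmax}{\mathfrak{D}_{\max}}
\newcommand{\zd}{{\det}_{\zeta}}
\newcommand{\tg}{\widetilde{\gamma}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Functional determinants on the generalized cone]
{Functional determinants on the generalized cone: a short proof of
the Kirsten--Loya--Park formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kirsten, Loya and Park computed the zeta regularized determinant
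of an arbitrary self-adjoint extension of a Laplace-type operator
on the generalized cone. We give a short proof of their formula.
A finite rank identity reduces a Fredholm determinant to the
determinant of a matrix, and an Abelian lemma recovers the zeta
determinant from the leading term of the Fredholm determinant on
the positive axis. No contour integral is needed, and no
asymptotic formula is differentiated. The argument also covers
extensions with zero modes.
\end{abstract}

\maketitle

\section{Introduction}

One-loop computations in quantum field theory and the theory of
analytic torsion both require a value for the divergent product of
the eigenvalues $\mu_j$ of a Laplace-type operator $\Delta$. The
usual choice \cite{RS,Haw} is
\[
\zd(\Delta)=e^{-\zeta'(0,\Delta)},\qquad
\zeta(s,\Delta)=\sum_{\mu_j\neq0}\mu_j^{-s}.
\]
On a manifold with a conical singularity \cite{Ch}, the result
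depends on a boundary condition at the tip. Determinants for the
Friedrichs and the scale-invariant conditions were studied in
\cite{BKD,LMP}. For a general condition the zeta function may
contain a term $s\log s$ at the origin \cite{KLP2}. Kirsten, Loya
and Park \cite{KLP} removed this term and found a closed formula
for the resulting determinant on the bounded generalized cone. It
is Theorem \ref{t-main} below.

Their proof applies the argument principle, on an unbounded
contour, to a secular function whose asymptotics in sectors is
taken from \cite{KLP2}. It then estimates a remainder and its
derivative, extracts $s\log s$ from an exponential integral, and
shrinks an arc of the contour to the origin. The justification of
the contour representation was completed by Vertman \cite{Ver}.
Contour integrals also underlie the later treatments of
Sturm--Liouville operators in \cite{GeKi,FPS,FS}; for scalar
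operators with general regular singular potentials see \cite{LV}.
A second approach, due to Hillairet and Kokotov \cite{HK}, uses
Krein's formula to compute the trace of a resolvent difference.
This trace is again integrated over a contour, with the help of
differentiated asymptotics. The method was applied to a single
logarithmic mode in \cite{AHK}. Its recent version in \cite{Liou}
assumes that the zeta functions are regular at $s=0$.

In this article we work with the Fredholm determinant
$\prod_j(1+t^2/\mu_j)$ of the relevant ordinary differential
operator, for real $t$ only. The proof has two steps. A
factorization of operators shows that changing the boundary
condition multiplies this product by the determinant of an
explicit matrix (Proposition \ref{p-fred}). Then the implication
\[
\prod_j\Big(1+\frac{t^2}{\mu_j}\Big)\sim
C\,e^{bt}\,t^{d}\,(\log t)^k\quad(t\to\infty)
\qquad\Longrightarrow\qquad \zd=\frac{(2e^\gamma)^k}{C}
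\]
gives the answer (Lemma \ref{l-abel}).

Both steps have well-known antecedents. The first is a form of
Krein's perturbation determinant \cite[Ch.~IV]{GK}, and is close to
Forman's reduction to the boundary \cite{For} and to the trace
formula of \cite{HK}. That $-\log\zd$ is the constant term in the
expansion of the logarithm of a Fredholm determinant or Weierstrass
product goes back to Voros \cite{Vor}, Friedlander \cite{Fri} and
Quine, Heydari and Song \cite{QHS}; see \cite{HL} for a general
version. Those works concern zeta functions without a branch point
at $0$. The point added here is that the classical Abelian argument
for Laplace transforms \cite[Ch.~V]{Wid} needs only the leading
term of the product, and that it accommodates the factor
$(\log t)^k$ which produces the branch point. Apart from the facts
needed to define the operators and their determinants, we use only
textbook properties of Bessel functions and of trace class
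operators. In particular, the results of \cite{KLP,KLP2} on secular
functions and on the singularities of zeta functions are not used.

Section \ref{sec2} contains the statements and Section \ref{sec3}
recalls the boundary conditions. The proof occupies Section
\ref{sec4}. Zero modes and examples are treated in Section
\ref{sec5}.

\section{Determinants on generalized cones}\label{sec2}

\subsection{The operators}

Let $\Gamma$ be a compact manifold and $R>0$. After a Liouville
transformation, a Laplace-type operator on the cone
$[0,R]\times\Gamma$ takes the form
\[
\Delta=-\partial_r^2+r^{-2}A_\Gamma ,
\]
where $A_\Gamma$ is a self-adjoint Laplace-type operator on a
Hermitian bundle over $\Gamma$. As in \cite{KLP}, we assume
$A_\Gamma\geq-\frac14$ and impose the Dirichlet condition at $r=R$.
Write the eigenvalues of $A_\Gamma$ in $[-\frac14,\frac34)$, with
multiplicity, as $\nu_\ell^2-\frac14$, where
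\[
0=\nu_1=\dots=\nu_{q_0}<\nu_{q_0+1}\leq\dots\leq\nu_q<1,
\qquad q=q_0+q_1 .
\]
Separating these from the other eigenvalues gives
$\Delta=\Ll\oplus\widetilde\Delta$, where $\widetilde\Delta$ is
essentially self-adjoint and
\[
\Ll=\bigoplus_{\ell=1}^q
\Big(-\frac{d^2}{dr^2}+\frac{\nu_\ell^2-\frac14}{r^2}\Big)
\quad\text{in } L^2([0,R],\C^q).
\]
The self-adjoint extensions of $\Delta$ are the operators
$\Delta_L=\Ll_L\oplus\widetilde\Delta$, where
\begin{equation}\label{L}
L=\{v\in\C^{2q}\mid(\Aa\ \ \Bb)\,v=0\}
\end{equation}
is a Lagrangian subspace given by $q\times q$ matrices $\Aa,\Bb$;
see Section \ref{sec3}. The \emph{Neumann extension} $\Delta_\Nn$
corresponds to $\Aa=\diag(0,\Id_{q_1})$ and
$\Bb=\diag(\Id_{q_0},0)$.

\subsection{The regularized determinant}

For $\ell>q_0$ put
$\tau_\ell=2^{2\nu_\ell}\Gamma(1+\nu_\ell)/\Gamma(1-\nu_\ell)$. In
the diagonal matrices below, an entry indexed by $\ell$ stands for
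the $q_1$ entries with $q_0<\ell\leq q$. Define
\begin{equation}\label{p}
p(x,y)=\det\begin{pmatrix}\Aa&\Bb\\
\diag(x\,\Id_{q_0},\ \tau_\ell\,y^{2\nu_\ell})&\Id_q\end{pmatrix}
=\sum a_{j\alpha}\,x^jy^{2\alpha}.
\end{equation}
This finite sum is not identically zero (Lemma \ref{l-basic}). Let
$(\alpha_0,j_0)$ be the lexicographically smallest pair
$(\alpha,j)$ with $a_{j\alpha}\neq0$. For the Neumann extension
$p=(-x)^{q_0}$, so that $j_0=q_0$.

The function $\zeta(s,\widetilde\Delta)$ is meromorphic, with at
most a simple pole at $s=0$ \cite{Ch,BKD}; let $c$ be its residue
there. The determinant of \cite{KLP} is
\begin{equation}\label{defdet}
\zd(\Delta_L)=\exp\Big(-\lim_{s\to0^+}\frac{d}{ds}
\Big[\zeta(s,\Delta_L)-\frac cs+(q_0-j_0)\,s\log s\Big]\Big).
\end{equation}
Eigenvalues are counted with algebraic multiplicity. We set
$\mu^{-s}=e^{s\log(1/\mu)}$ and always use the logarithm with
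imaginary part in $(-\pi,\pi]$. Another choice of branch for
finitely many eigenvalues, such as the negative ones, changes the
limit by an element of $2\pi i\Z$ and so does not affect
\eqref{defdet}.

\subsection{The determinant formulas}

The following is \cite[Theorem 2.3]{KLP}.

\begin{theorem}\label{t-main}
Let $L$ be a Lagrangian subspace with $\ker\Ll_L=\{0\}$. Then the
limit in \eqref{defdet} exists, and
\[
\frac{\zd(\Delta_L)}{\zd(\Delta_\Nn)}
=\frac{(-2e^\gamma)^{q_0-j_0}}{a_{j_0\alpha_0}}\,
\det\begin{pmatrix}\Aa&\Bb\\
\diag(\Id_{q_0},\ R^{2\nu_\ell})&
\diag((\log R)\,\Id_{q_0},\ \Id_{q_1})\end{pmatrix},
\]
where $\gamma$ is Euler's constant.
\end{theorem}

We denote the two lower blocks of this matrix by $X_0$ and $Y_0$.
For $t>0$ we put, with $\tg=\log2-\gamma$ and the modified Bessel
functions $I_\nu$, $K_\nu$,
\begin{align*}
X_t&=\diag\Big(\Id_{q_0},\ \tau_\ell\,t^{-2\nu_\ell}\,
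\frac{I_{\nu_\ell}(tR)}{I_{-\nu_\ell}(tR)}\Big),\\
Y_t&=\diag\Big(\Big(\tg-\log t-\frac{K_0(tR)}{I_0(tR)}\Big)\Id_{q_0},\
\Id_{q_1}\Big).
\end{align*}
For $t\geq0$ let
\begin{equation}\label{F}
F(t)=\det\begin{pmatrix}\Aa&\Bb\\X_t&Y_t\end{pmatrix}
=\det(\Aa Y_t-\Bb X_t);
\end{equation}
the second equality holds because $X_t$ and $Y_t$ commute. Thus the
determinant in Theorem \ref{t-main} is $F(0)$.

Our proof also gives a closed formula in the case of zero modes,
which is discussed but not evaluated in \cite[Remark 4.6]{KLP}.
Limits of the same kind appear in \cite{HK,FS}.

\begin{theorem}\label{t-ker}
Let $L$ be any Lagrangian subspace and let $m$ be the multiplicity
of $0$ as an eigenvalue of $\Ll_L$. Then the limit in
\eqref{defdet} exists, and
\[
\frac{\zd(\Delta_L)}{\zd(\Delta_\Nn)}
=\frac{(-2e^\gamma)^{q_0-j_0}}{a_{j_0\alpha_0}}\,
\lim_{t\to0^+}t^{-2m}F(t).
\]
\end{theorem}

\section{Boundary conditions at the tip}\label{sec3}

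We recall the standard description of the extensions
\cite{Ch,Wei,Ver}. Let $\Dmax$ be the space of
$\phi\in L^2([0,R],\C^q)$ with $\Ll\phi\in L^2$ and $\phi(R)=0$. By
variation of constants, the components of $\phi\in\Dmax$ satisfy
\begin{equation}\label{coef}
\phi_\ell(r)=\begin{cases}
c_\ell\,r^{\frac12}+c_{q+\ell}\,r^{\frac12}\log r+O(r^{\frac32}),
&\ell\leq q_0,\\
c_\ell\,r^{\frac12+\nu_\ell}+c_{q+\ell}\,r^{\frac12-\nu_\ell}
+O(r^{\frac32}),&\ell>q_0,
\end{cases}
\end{equation}
as $r\to0$, and the remainders have derivative $O(r^{1/2})$. Put
$\vec\phi=(c_1,\dots,c_{2q})$. Cutting off the model terms shows
that every vector of $\C^{2q}$ arises in this way. Integration by
parts gives
\begin{equation}\label{green}
\langle\Ll\phi,\psi\rangle-\langle\phi,\Ll\psi\rangle
=\omega(\vec\phi,\vec\psi),\qquad
\omega(v,w)=\sum_{\ell=1}^q\epsilon_\ell\,
(v_\ell\overline{w}_{q+\ell}-v_{q+\ell}\overline{w}_\ell),
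\end{equation}
with $\epsilon_\ell=-1$ for $\ell\leq q_0$ and
$\epsilon_\ell=2\nu_\ell$ for $\ell>q_0$. For $L$ as in \eqref{L},
the operator $\Ll_L$ is the restriction of $\Ll$ to
\[
\mathfrak D_L=\{\phi\in\Dmax\mid\beta\phi=0\},\qquad
\beta\phi:=(\Aa\ \ \Bb)\,\vec\phi .
\]
It is self-adjoint exactly when $L$ is Lagrangian for $\omega$. The
Neumann condition reads
\begin{equation}\label{neu}
c_{q+\ell}=0\quad(\ell\leq q_0),\qquad c_\ell=0\quad(\ell>q_0).
\end{equation}

\begin{lemma}\label{l-basic}
The map $\beta$ is bounded in the graph norm of $\Ll$. If $L$ is
Lagrangian, then $p\not\equiv0$.
\end{lemma}

\begin{proof}
For fixed $\psi$, the left side of \eqref{green} is bounded in the
graph norm of $\phi$. Since $\omega$ is nondegenerate and
$\vec\psi$ is arbitrary, the first claim follows.

We have $p(-i,i)=\det(\Aa-\Bb Z)$ with
$Z=\diag(-i\,\Id_{q_0},\tau_\ell e^{i\pi\nu_\ell})$. If
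$(\Aa-\Bb Z)v=0$, then $w=(v,-Zv)\in L$, so
$0=\omega(w,w)=2i\sum_\ell\epsilon_\ell\,
(\operatorname{Im}Z_{\ell\ell})\,|v_\ell|^2$. Every
$\epsilon_\ell\operatorname{Im}Z_{\ell\ell}$ is positive, so $v=0$.
Hence $p(-i,i)\neq0$.
\end{proof}

\begin{remark}\em
In \cite{KLP} the symplectic form is written with $\epsilon_\ell=1$
for $\ell>q_0$. The proof that $p\not\equiv0$ uses only the signs
of the $\epsilon_\ell$, and this is the only use we make of the
Lagrangian condition on $L$. Theorems \ref{t-main} and \ref{t-ker}
therefore hold under either convention, and indeed for all
$\Aa,\Bb$ with $p\not\equiv0$.
\end{remark}

\section{Proof of Theorem \ref{t-main}}\label{sec4}

\subsection{Reduction to the model operator}

Define $\zd(\Ll_L)$ by \eqref{defdet}, with $\Ll_L$ in place of
$\Delta_L$ and without the term $c/s$. Since
$\zeta(s,\Delta_L)=\zeta(s,\Ll_L)+\zeta(s,\widetilde\Delta)$, the
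contribution of $\widetilde\Delta$ cancels from the quotient in the
theorem. It remains to compute $\zd(\Ll_L)/\zd(\Ll_\Nn)$.

We use the following standard facts \cite[Chs.~II--IV]{GK},
\cite[Chs.~1, 3]{Sim}. If $S$ is a trace class operator with
eigenvalues $\kappa_j$ and singular values $s_j(S)$, then
$\det(1+S)=\prod(1+\kappa_j)$ and
$\sum|\kappa_j|^\sigma\leq\sum s_j(S)^\sigma$ for $\sigma>0$. If
$S'$ has rank at most $q$, then $s_{j+q}(S+S')\leq s_j(S)$. The
Fredholm determinant is multiplicative, and
$\det(1+VW)=\det(1+WV)$ for bounded $V,W$, one of which has finite
rank. The formulas for Bessel functions that we use are in
\cite[Chs.~III, VII, XV]{Wat}.

The operator $\Ll_\Nn$ is a direct sum of self-adjoint scalar
operators with quasi-regular endpoints, so its spectrum is discrete
\cite{Wei}. By \eqref{neu}, the eigenfunctions of the $\ell$-th
summand are $\sqrt r\,J_{-\nu_\ell}(\lambda r)$, with eigenvalue
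$\lambda^2$, where $\lambda R$ is a positive zero of
$J_{-\nu_\ell}$. The $n$-th such zero is asymptotic to $\pi n$.
Hence $G:=\Ll_\Nn^{-1}$ has singular values $O(j^{-2})$. The product
formula for $J_{-\nu}$ and the relation
$I_{-\nu}(w)\sim e^w/\sqrt{2\pi w}$ give, as $t\to\infty$,
\begin{equation}\label{PN}
P_\Nn(t):=\det(1+t^2G)
=\prod_{\ell=1}^q\Gamma(1-\nu_\ell)\Big(\frac{tR}2\Big)^{\nu_\ell}
I_{-\nu_\ell}(tR)\sim C_\Nn\,e^{qRt}\,t^{d_\Nn},
\end{equation}
where $d_\Nn=\sum_\ell(\nu_\ell-\frac12)$ and
$C_\Nn=(2\pi R)^{-q/2}\prod_\ell\Gamma(1-\nu_\ell)(R/2)^{\nu_\ell}$.

\subsection{The Fredholm determinant of $\Ll_L$}

For $t\geq0$, the solutions of $(\Ll+t^2)\phi=0$ in $\Dmax$ are the
functions $U_tv=(v_\ell\,u_{\ell,t})_{\ell=1}^q$ with $v\in\C^q$.
Here, for $t>0$ and $\nu=\nu_\ell$,
\[
u_{\ell,t}(r)=\begin{cases}
\sqrt r\,\Big(K_0(tr)-\dfrac{K_0(tR)}{I_0(tR)}\,I_0(tr)\Big),
&\ell\leq q_0,\\[3mm]
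\Gamma(1+\nu)\Big(\dfrac2t\Big)^{\nu}\sqrt r\,
\Big(I_\nu(tr)-\dfrac{I_\nu(tR)}{I_{-\nu}(tR)}\,I_{-\nu}(tr)\Big),
&\ell>q_0,
\end{cases}
\]
while $u_{\ell,0}$ is $\sqrt r\,(\log R-\log r)$ for $\ell\leq q_0$
and $r^{\frac12+\nu}-R^{2\nu}r^{\frac12-\nu}$ for $\ell>q_0$. As
$w\to0$,
\[
K_0(w)=\tg-\log w+O(w^2\log w),\qquad
I_{\pm\nu}(w)=\frac{(w/2)^{\pm\nu}}{\Gamma(1\pm\nu)}\,(1+O(w^2)).
\]
So the coefficient vector \eqref{coef} of $U_tv$ is $(Y_tv,-X_tv)$.
This has two consequences. First, by \eqref{F}, the $q\times q$
matrix $T_t:=\beta U_t$ has determinant $F(t)$. Second, the
coefficients of $U_tv$ that occur in \eqref{neu} do not depend on
$t$. Thus $U_0-U_t$ maps into $\mathfrak D_\Nn$, and since
$\Ll(U_0-U_t)=t^2U_t$,
\begin{equation}\label{U}
U_0-U_t=t^2\,G\,U_t .
\end{equation}

\begin{proposition}\label{p-fred}
If $\ker\Ll_L=\{0\}$, then $F(0)\neq0$, the eigenvalues $\mu_j$ of
$\Ll_L$ satisfy $\sum|\mu_j|^{-3/4}<\infty$, and
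\[
\prod_j\Big(1+\frac{t^2}{\mu_j}\Big)=P_\Nn(t)\,\frac{F(t)}{F(0)},
\qquad t\geq0.
\]
\end{proposition}

\begin{proof}
Since $\ker\Ll_L=U_0(\ker T_0)$, the matrix $T_0$ is invertible. We
have
\[
\Ll_L^{-1}=G-U_0T_0^{-1}\beta G,
\]
because the right side is a right inverse of $\Ll$ and is
annihilated by $\beta$. The second term is bounded, by Lemma
\ref{l-basic}, and has rank at most $q$. So $\Ll_L^{-1}$ has
singular values $O(j^{-2})$, which gives the summability. By
\eqref{U}, $U_0=(1+t^2G)U_t$, and therefore
\[
1+t^2\Ll_L^{-1}=(1+t^2G)\,\big(1-t^2\,U_tT_0^{-1}\beta G\big).
\]
Using \eqref{U} once more, the determinant of the last factor is
\[
\det\big(\Id_q-T_0^{-1}\beta\,t^2GU_t\big)
=\det\big(\Id_q-T_0^{-1}(T_0-T_t)\big)=\frac{F(t)}{F(0)}.\qedhere
\]
\end{proof}

We also need the leading term of $F$ at infinity. Recall that
$I_{-\nu}-I_\nu=\frac2\pi\sin(\pi\nu)K_\nu$ and that
$K_\nu(w)/I_{-\nu}(w)=O(e^{-2w})$ as $w\to\infty$. Up to
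$O(e^{-2tR})$, the Bessel quotients in $X_t$ and $Y_t$ are thus $1$
and $0$, respectively. Taking the factor $\tg-\log t$ out of $q_0$
rows of \eqref{F} and comparing with \eqref{p}, we get
\begin{equation}\label{Fasy}
\begin{split}
F(t)&=(\tg-\log t)^{q_0}\,p\big((\tg-\log t)^{-1},t^{-1}\big)
+O(e^{-tR})\\
&\sim a_{j_0\alpha_0}\,(-\log t)^{q_0-j_0}\,t^{-2\alpha_0},
\qquad t\to\infty,
\end{split}
\end{equation}
since the monomial with indices $(\alpha_0,j_0)$ dominates all the
others.

\subsection{Computation of $\zd(\Ll_L)$}

\begin{lemma}\label{l-abel}
Let $\mu_j$ be nonzero complex numbers with
$\sum|\mu_j|^{-3/4}<\infty$. Suppose that, for some $C\neq0$ and
real $b,d,k$,
\[
\prod_j\Big(1+\frac{t^2}{\mu_j}\Big)\sim C\,e^{bt}\,t^d\,(\log t)^k
\qquad\text{as }t\to+\infty .
\]
Then $\zeta(s)=\sum\mu_j^{-s}$ extends meromorphically to
$\operatorname{Re}s>0$, and
\[
\exp\Big(-\lim_{s\to0^+}\frac d{ds}\big[\zeta(s)+k\,s\log s\big]\Big)
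=\frac{(2e^\gamma)^k}{C}.
\]
\end{lemma}

\begin{proof}
For $\kappa\neq0$ and $0<\operatorname{Re}s<1$,
\begin{equation}\label{euler}
\int_\R e^{-su}\log(1+\kappa e^u)\,du=\frac{\pi\,\kappa^s}{s\sin\pi s}.
\end{equation}
For $\kappa>0$ this is Euler's beta integral, after an integration
by parts. For $|w|=\rho$ we have
\[
|\log(1+w)|\leq\big|\log|1-\rho|\big|+\log(1+\rho)+\pi\min(1,\rho),
\]
so the integral of the absolute value in \eqref{euler} is at most
$\mathrm{const}(s)\,|\kappa|^{\operatorname{Re}s}$. This majorant
extends \eqref{euler} to all $\kappa\neq0$, by analyticity and, on
the negative axis, by continuity from above. It also allows us to
sum over $\kappa=1/\mu_j$. Thus $g(u)=\sum_j\log(1+e^u/\mu_j)$ is
locally integrable and
\begin{equation}\label{mellin}
\frac{\pi s}{\sin\pi s}\,\zeta(s)=s^2\int_\R e^{-su}g(u)\,du,
\qquad\tfrac34<\operatorname{Re}s<1 .
\end{equation}

Clearly $g(u)=O(e^u)$ as $u\to-\infty$. For large $u$ the product in
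the hypothesis does not vanish at $t=e^{u/2}$, and $g(u)$ is a
continuous logarithm of it. Hence, for some $c_0$ with
$e^{c_0}=2^{-k}C$,
\[
g(u)=\mathbf 1_{u>0}\Big(b\,e^{u/2}+\frac d2\,u+k\log u+c_0\Big)+h(u),
\qquad\lim_{u\to+\infty}h(u)=0 .
\]
Since $s\int_0^\infty e^{-su}\log u\,du=-\gamma-\log s$, the right
side of \eqref{mellin} equals
\[
Q(s):=\frac{b\,s^2}{s-\frac12}+\frac d2+(c_0-k\gamma)\,s-k\,s\log s+E(s),
\]
where $E(s)=s^2\int_\R e^{-su}h(u)\,du$ is holomorphic for
$0<\operatorname{Re}s<1$. This gives the continuation.

Now let $s\to0^+$ in
\[
E'(s)=\int_\R(2s-s^2u)\,e^{-su}\,h(u)\,du .
\]
For fixed $N>0$, the integral over $u<N$ is $O(s)$, and the integral
over $u>N$ is at most $3\sup_{u>N}|h(u)|$ in modulus. So
$E'(s)\to0$, and $\frac d{ds}[Q(s)+ks\log s]\to c_0-k\gamma$. In
particular $Q'=O(|\log s|)$ and $Q$ is bounded. As
$\zeta(s)=\frac{\sin\pi s}{\pi s}Q(s)$, we have
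$\zeta'-Q'=O(s^2)\,Q'+O(s)\,Q\to0$. The limit in the lemma is
therefore $c_0-k\gamma$, and $e^{k\gamma-c_0}=(2e^\gamma)^k/C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
By \eqref{PN} and Lemma \ref{l-abel} with $k=0$, we have
$\zd(\Ll_\Nn)=1/C_\Nn$. Now put $k=q_0-j_0$. By Proposition
\ref{p-fred}, \eqref{PN} and \eqref{Fasy}, the eigenvalues of
$\Ll_L$ satisfy the hypothesis of Lemma \ref{l-abel} with this $k$
and with
\[
C=C_\Nn\,\frac{(-1)^k\,a_{j_0\alpha_0}}{F(0)} .
\]
So the limit defining $\zd(\Ll_L)$ exists, and
\[
\frac{\zd(\Ll_L)}{\zd(\Ll_\Nn)}=\frac{(2e^\gamma)^k\,C_\Nn}{C}
=\frac{(-2e^\gamma)^{q_0-j_0}}{a_{j_0\alpha_0}}\,F(0).\qedhere
\]
\end{proof}

Along the way we have recovered the value given in \cite{LMP} and
\cite[Corollary 4.7]{KLP}:
\begin{equation}\label{detN}
\zd(\Ll_\Nn)=\frac1{C_\Nn}=(2\pi R)^{\frac q2}\prod_{\ell>q_0}
\frac{2^{\nu_\ell}R^{-\nu_\ell}}{\Gamma(1-\nu_\ell)} .
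\end{equation}

\section{Zero modes and special cases}\label{sec5}

\subsection{Proof of Theorem \ref{t-ker}}

By \eqref{Fasy} there is $t_0>0$ with $F(t_0)\neq0$. Put
$G_0=(\Ll_\Nn+t_0^2)^{-1}$. As in Section \ref{sec4},
\[
U_{t_0}-U_t=(t^2-t_0^2)\,G_0U_t,\qquad
(\Ll_L+t_0^2)^{-1}=G_0-U_{t_0}T_{t_0}^{-1}\beta G_0 .
\]
The proof of Proposition \ref{p-fred}, with $t^2-t_0^2$ in place of
$t^2$, now gives $\sum_{\mu_j\neq0}|\mu_j|^{-3/4}<\infty$ and
\[
\prod_j\frac{\mu_j+t^2}{\mu_j+t_0^2}
=\frac{P_\Nn(t)\,F(t)}{P_\Nn(t_0)\,F(t_0)},
\]
where the product includes the $m$ zero eigenvalues. Hence, for some
constant $F_m\neq0$,
\[
\prod_{\mu_j\neq0}\Big(1+\frac{t^2}{\mu_j}\Big)
=P_\Nn(t)\,\frac{F(t)}{F_m\,t^{2m}},\qquad t>0 .
\]
Letting $t\to0^+$ shows that $F_m=\lim t^{-2m}F(t)$. The factor
$t^{-2m}$ changes only the exponent $d$ in Lemma \ref{l-abel}, so
the proof of Theorem \ref{t-main} applies with $F_m$ in place of
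$F(0)$. \qed

\subsection{One-dimensional examples}

Let $q=1$, so that $\Aa$ and $\Bb$ are numbers, and suppose
$\Aa\neq0$. Then $j_0=\alpha_0=0$ and $a_{j_0\alpha_0}=\Aa$.

If $\nu_1=0$, then
$F(t)=\Aa\log R-\Bb-\frac14\Aa R^2t^2+O(t^4)$. The two theorems and
\eqref{detN} give
\[
\zd(\Ll_L)=\begin{cases}
2e^\gamma\sqrt{2\pi R}\,\big(\Bb/\Aa-\log R\big),&\Bb\neq\Aa\log R,\\[1mm]
\frac12e^\gamma R^2\sqrt{2\pi R},&\Bb=\Aa\log R .
\end{cases}
\]
The first line is the formula of \cite[Section 5.3]{KLP}.

If $\nu_1=\frac12$, then $\Ll=-d^2/dr^2$ with the Robin condition
$\Aa\phi'(0)+\Bb\phi(0)=0$, and $F(t)=\Aa-\Bb\,t^{-1}\tanh(tR)$. We
obtain $\zd(\Ll_L)=2(1-R\Bb/\Aa)$ if $\Aa\neq R\Bb$, and
$\zd(\Ll_L)=\frac23R^2$ if $\Aa=R\Bb$.

\section{Concluding remarks}

The formula of Kirsten, Loya and Park compares the values of one
function $F$ at the two ends of the positive axis. Its value at $0$
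is the determinant in Theorem \ref{t-main}. Its leading term at
infinity supplies the coefficient $a_{j_0\alpha_0}$, the sign and
the power of $2$. The remaining factor $e^{(q_0-j_0)\gamma}$ comes
from the Laplace transform of $\log u$, as does the term $s\log s$.
The lower order terms of $F$ govern the exotic singularities in
$\operatorname{Re}s<0$ found in \cite{KLP2}. The present argument
says nothing about those singularities, and shows that they are not
needed to compute the determinant.

\end{document}
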